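# Optimal Clustering of Transmitters in Wireless Ad Hoc Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Outage in a large wireless network is usually computed for a transmitter process chosen in advance. In this paper the process itself is optimized, over all stationary point processes on the plane. Links have a fixed length and a uniform direction, fading is Rayleigh, and the path-loss exponent is any $\alpha>2$. We show that at small outage the best arrangement is a triangular lattice of clusters. For each $n\ge1$ and each sufficiently small SIR threshold $T$, the triangular lattice with $n$ transmitters per site is the unique maximizer of the success probability on an interval of intensities. We also determine the largest transmission capacity that any process can achieve under a small outage constraint. It grows like $1/T$ as $T\to0$, with a constant that we identify exactly, whereas the Poisson value grows like $T^{-2/\alpha}$. The proofs combine the recent sharp Fourier bounds for the triangular lattice with a stability estimate for nonlinear functionals of the interference.

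## I. Introduction

A MAC protocol decides which nodes transmit together, and so it produces a point process of transmitters. ALOHA produces a Poisson point process (PPP). Carrier sensing produces a more regular process, and other protocols produce clusters. Each choice has its own outage probability. The question behind such comparisons is which arrangement of transmitters is best, and whether it is regular or clustered.

We answer this question for small outage. The best arrangement is both: its clusters are as tight as possible, and their centers form a triangular lattice. As the SIR threshold decreases, the spacing of the clusters approaches a fixed multiple of the link distance and their size grows without bound.

### A. Related Work

The success probability in a PPP with Rayleigh fading is given in [2]. Transmission capacity was introduced in [3], where frequency hopping (FH) is shown to beat direct-sequence (DS) spreading by a factor $M^{1-2/\alpha}$ at spreading gain $M$.

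Our starting point is the work of Ganti and Haenggi [1] on Poisson cluster processes. They show that clustering helps long links. They also show that, for a fixed scattering density and small outage, it does not raise the transmission capacity above the Poisson value. General processes are treated in [4], [5], which give the outage asymptotics of a given MAC scheme. Malik and Jacquet [6] argue for grid patterns through first-order conditions.

The idea that a spread-spectrum MAC should cluster its transmitters is due to Yang and de Veciana [7], who support it with stochastic models and simulated protocols. We know of no matching converse.

On the mathematical side, Cohn and Kumar [8] developed Fourier bounds for pair energies and conjectured that the triangular lattice is universally optimal. OpenAI [9] recently proved this by a computer-assisted construction. Faulhuber and Petersen [10] extracted strict inequalities from that construction and proved uniqueness among periodic configurations. Similar bounds are applied to vortex lattices in [11].

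Universal optimality does not apply directly here. Outage is not a pair energy, and the mean interference is not a decreasing function of the distance between transmitters. To handle the nonlinear terms we develop the configuration locally onto the lattice and resum the first-order terms, following an idea of Theil [12]. Lattices with multiply occupied sites are known in physics as cluster crystals [13], and Sütő [14] proved their existence in one dimension.

### B. Main contributions and organization of the paper

We first prove a lower bound on the mean interference of every stationary process, which is attained by cluster lattices (Theorem 1). The main result, Theorem 2, shows that cluster lattices maximize the success probability itself, exactly and uniquely, with constants that do not depend on the cluster size. Theorem 3 then gives the transmission capacity of the best possible MAC.

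The results have three limits.

- The range of outage probabilities in Theorems 2 and 3 comes from a compactness argument and is not explicit.
- Between the intervals of intensities that belong to successive cluster sizes, we bound the optimum closely but do not identify the optimizer.
- All three theorems rely on Lemma 1, which we quote from [9], [10].

Section II presents the model and the Fourier bounds. Section III treats interference and outage, and Section IV treats transmission capacity. Two technical proofs are given in the Appendix.

## II. System Model and Assumptions

### A. System model and notation

The transmitters form a stationary point process $\phi$ on $\mathbb R^2$ of intensity $\lambda\in(0,\infty)$. We assume neither isotropy nor ergodicity, and several transmitters may share a location. A transmitter at $x$ has its receiver at $x+Ru$, where $u$ is uniform on the unit circle and independent of $\phi$. All powers are equal, fading is i.i.d. Rayleigh, there is no noise, and the path loss is $g(x)=\|x\|^{-\alpha}$ with $\alpha>2$.

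The probability that the SIR of the typical link is at least $T$ is

$$P(\phi)=\mathbb E_0^!\,\mathbb E_u\prod_{x\in\phi}\frac1{1+TR^\alpha g(x-Ru)}.\tag{1}$$

Here $\mathbb E^!_0$ is the reduced Palm expectation, which removes exactly one transmitter at the origin. The mean interference-to-signal ratio [15] is

$$M(\phi)=R^\alpha\,\mathbb E_0^!\sum_{x\in\phi}k(x),\qquad k(x)=\mathbb E_u\,g(x-Ru).$$

It satisfies $1-P(\phi)\le TM(\phi)$. With $r=\|x\|$ and $w_j=\big((\alpha/2)_j/j!\big)^2$, the binomial series gives

$$k(x)=\sum_{j\ge0}w_jR^{2j}r^{-\alpha-2j}\quad(r>R),\qquad k(x)=\sum_{j\ge0}w_jr^{2j}R^{-\alpha-2j}\quad(r<R).\tag{2}$$

So $k$ increases up to a singularity at $r=R$. A nearby transmitter does the least harm when it is colocated with the intended one.

Both $P$ and $M$ are unchanged when $\phi$ and $R$ are scaled together. **The theorems are stated for $R=1$.** In the proofs we instead scale the lattice spacing $d$ to $1$, so that $R=1/d$.

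*Notation:* $B(x,r)$ is an open ball and $\hat f(\xi)=\int f(x)e^{-2\pi i x\cdot\xi}dx$. For a stationary random measure $\nu$ of intensity $\rho_\nu$, and a function $F(x)$ of $\nu$ as seen from $x$, we write
$$\langle F\rangle=\mathbb E\int_{[0,1]^2}F(x)\,\nu(dx).$$
The constants $c,C>0$ may change from line to line. They never depend on $\phi$, $T$ or the cluster size.

### B. Triangular cluster lattices

Let $\Lambda$ be the triangular lattice with minimal distance $1$, which we identify with its counting measure. Its density is $\rho=2/\sqrt3$, and its dual $\Lambda^*$ has minimal distance $2/\sqrt3$. Put $a(d)=d^2/\rho$ and $\zeta(s)=\sum_{v\in\Lambda\setminus0}\|v\|^{-s}$.

For $d>1$, let $\phi_{n,d}$ be a uniformly shifted copy of $d\Lambda$ with $n$ transmitters at each site. Its intensity is $n/a(d)$, and its success probability is

$$p(n,d)=(1+T)\,\mathbb E_u\prod_{v\in d\Lambda}\big(1+Tg(v-u)\big)^{-n}.$$

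We use this formula for real $n$ as well. By (2),

$$M(\phi_{n,d})=n(1+h(d))-1,\qquad h(d)=\sum_{j\ge0}w_j\,\zeta(\alpha+2j)\,d^{-\alpha-2j}.$$

The function $a(d)(1+h(d))$ is strictly convex in $a$. Its minimizer $d_*>1$ is the unique solution of

$$\sum_{j\ge0}w_j\Big(\frac\alpha2+j-1\Big)\zeta(\alpha+2j)\,d^{-\alpha-2j}=1.\tag{3}$$

We set $h_*=h(d_*)$, $R_*=1/d_*$ and
$$\kappa=a(d_*)(1+h_*).$$
For $\alpha=4$, $d_*\approx2.29$ and $\kappa\approx7.10$.

### C. Fourier bounds

Let $e_t(x)=e^{-t\|x\|^2}$.

**Lemma 1** ([9], [10]). *For every $t>0$ there is a real radial Schwartz function $f_t$ such that*

- *$f_t\le e_t$ everywhere, with equality on $\Lambda\setminus0$;*
- *$\hat f_t\ge0$ everywhere, with equality on $\Lambda^*\setminus0$.*

*For $t\ge4$ it can be chosen so that, in addition, $\hat f_t(\xi)>0$ for $\|\xi\|<2/\sqrt3$, and $e_t(x)-f_t(x)\ge c(t)(1-\|x\|)^2$ for $\|x\|\le1$, with $c(t)>0$.*

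The first statement is [9, Lemma 6.2], rescaled. The strict bounds come from the proof of [9, Lemma 5.2] and are written out in [10, Lemma 4.2 and Step 3 of its proof].

Apply Poisson summation to $\sum_{v\in\Lambda}f_t(sv)$, and take the value and the derivative at $s=1$. The gradients of $e_t-f_t$ and $\hat f_t$ vanish at their contact points, so

$$\rho\hat f_t(0)=\sum_{v\ne0}t\|v\|^2e_t(v),\qquad c_t:=f_t(0)=\sum_{v\neq0}(t\|v\|^2-1)e_t(v).\tag{4}$$

Put $q_t=\min\{e_t,c_t\}$. Since $\hat f_t\ge0$, we have $f_t\le f_t(0)$. Hence $f_t\le q_t$, with equality on $\Lambda$.

Let $\nu$ be stationary with finite local second moments, and let $S\ge0$ be its Bartlett spectrum [16]. Then

$$\Delta_t(\nu):=\langle q_t*\nu\rangle-\hat f_t(0)\rho_\nu^2=\langle(q_t-f_t)*\nu\rangle+\int\hat f_t\,dS\ \ge\ 0.\tag{5}$$

By (4), $\Delta_t$ is measurable in $t$, however the functions $f_t$ are chosen.

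Now let $R<1$. By (2), $k(x)=\int e_t(x)\,\omega(dt)$ for $\|x\|>R$, where

$$\omega(dt)=\sum_{j\ge0}\frac{w_jR^{2j}\,t^{\alpha/2+j-1}}{\Gamma(\alpha/2+j)}\,dt.$$

Define $q=\int q_t\,\omega(dt)$ and $\bar f=\int\hat f_t(0)\,\omega(dt)$. Then

$$q\le q(0),\qquad q\le k\ \text{ for }\|x\|>R,\qquad q=k\ \text{ on }\Lambda\setminus0,\qquad (q*\Lambda)(0)=\rho\bar f.\tag{6}$$

By (4), $q(0)=\sum_jw_j(\alpha/2+j-1)\zeta(\alpha+2j)R^{2j}$. Therefore
$$\delta(R):=k(0)-q(0)=R^{-\alpha}-q(0)$$
has a negative derivative, and by (3) it vanishes at $R_*$.

## III. Interference and Outage Probability of General Transmitter Processes

### A. Mean interference

**Theorem 1.** *Every stationary process of intensity $\lambda$ satisfies*
$$M(\phi)\ge\kappa\lambda-1.$$
*Equality holds for $\phi_{n,d_*}$, for every integer $n\ge1$.*

*Proof.* We may assume that $M(\phi)<\infty$, so that $\phi$ has finite local second moments. Let $n=\lambda a(d_*)$, which need not be an integer. Rescale so that $R=R_*$. Then $\nu=\phi/n$ has intensity $\rho$.

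For $\|x\|\le R_*$, (2) gives $k(x)\ge k(0)=q(0)$. With (6), this shows that $k\ge q$ everywhere and $k=q$ on $\Lambda$. By (5),

$$M(\phi)+1=\frac{nR^\alpha}{\rho}\langle k*\nu\rangle\ \ge\ nR^\alpha\rho\bar f=nR^\alpha(k*\Lambda)(0)=n(1+h_*)=\kappa\lambda.$$

The equality statement follows from the formula for $M(\phi_{n,d})$. ∎

*Remark:* The bound also holds under any stationary power control that is independent of the link directions. Indeed, if two transmitters have power ratio $s$, their two contributions to $M$ carry the factors $s$ and $1/s$, and $s+1/s\ge2$.

### B. Stability of the lattice

To pass from mean interference to outage, we must control nonlinear functionals by the gaps $\Delta_t$. For $K>0$, let $\mathcal M_K$ be the class of stationary random measures with $\rho_\nu\le\rho$ and $\nu(B(z,1/2))\le K$ for all $z$.

Fix a smooth radial cutoff $0\le\chi_0\le1$ that equals $1$ near the origin and is supported in $B(0,1/2)$. Put
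$$\mu(\nu)=\langle\chi_0*\nu\rangle-\rho_\nu .$$
This measures the excess of the cluster masses over $1$.

We call a family of functionals
$$F(x)=\mathbb E_u\,\Theta\big((\gamma*\nu)(x+Ru)\big),\qquad0\le R\le1,$$
*admissible* if the following hold uniformly over the family:

1. $\gamma$ is smooth and radial, with $|\partial^\beta\gamma(z)|\le C_\beta(1+\|z\|)^{-\alpha-|\beta|}$ for every multi-index $\beta$;
2. $\Theta$ is smooth, and each of its derivatives is bounded on bounded sets.

Let $F[m]$ be the value of $F(0)$ for the measure $\Lambda_m$, which has mass $m$ at each point of $\sqrt m\,\Lambda$. All these measures have density $\rho$.

**Lemma 2** [Stability]. *For each $K$ there is a functional $\mathcal D\ge\rho-\rho_\nu$ on $\mathcal M_K$ with the following properties.*

1. *If $\mathcal D(\nu)=0$, then $\nu$ is almost surely a congruent copy of $\Lambda$.*
2. *Uniformly over an admissible family, $\langle F\rangle=\rho_\nu F[1]+F'[1]\,\mu(\nu)+O(\mathcal D)$.*
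3. *If $n\ge1$ and $n\nu$ is integer valued, then $|\mu(\nu)|\le Cn\mathcal D$.*
4. *For all $R<1$, $\int\Delta_t(\nu)\,\omega(dt)\ge c\mathcal D-(\rho-\rho_\nu)$.*

*Proof.* See Appendix A. ∎

We also need to remove the singularity of the path loss without losing the comparison with $q$.

**Lemma 3** [Truncation]. *There are $0<R_0<R_*<R_1<1$, a cutoff $\chi_0$, and two smooth, positive, radial, nonincreasing functions $g_0\le g$, one used for $R\le R_0$ and one for $R_0<R\le R_1$, with the following properties. Put $k_0(x)=\mathbb E_u\,g_0(x-Ru)$ and $\delta_0=k_0(0)-q(0)$. Then*
$$k_0\ge q+\delta_0\chi_0 ,$$
*and $g_0=g$ on a neighborhood of $\{\|z\|\ge1-R\}$. If $R\le R_0$, then $\delta_0\ge1$. If $R>R_0$, then also $g_0=g$ near $\|z\|=R$, and so $\delta_0=\delta(R)$.*

*Proof.* See Appendix B. ∎

### C. Success probability

**Theorem 2.** *There are $\eta_0,c_0>0$, depending only on $\alpha$, such that the following hold. For real $n\ge1/2$ with $nT\le\eta_0$ there is a spacing $d_{n,T}=d_*+O(nT)$, continuous in $n$, with these properties.*

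*a) Every stationary process of intensity $n/a(d_{n,T})$ has $P(\phi)\le p(n,d_{n,T})$.*

*b) If $n$ is an integer and $|d-d_{n,T}|\le c_0/n$, then every stationary process of intensity $n/a(d)$ has*
$$P(\phi)\le P(\phi_{n,d}).$$
*Equality holds only if $\phi$ is almost surely a congruent copy of $d\Lambda$ with $n$ transmitters per site.*

*c) The conclusion of b) also holds for $n=1$, every $d\ge d_*$ and every $T\le\eta_0d^\alpha$.*

*Proof.* Rescale so that $d=1$, and consider $R\le R_1$. Put $\tau=TR^\alpha$ and $\eta=n\tau$, so that $\tau\le2\eta\le2\eta_0$. The measure $\nu=\phi/n$ has intensity $\rho$. Define

$$\gamma=\frac{\log(1+\tau g_0)}{\tau},\qquad L(J)=\frac{1-e^{-\eta J}}\eta,\qquad G(x)=\mathbb E_u\,L\big((\gamma*\nu)(x+Ru)\big),$$

and let $V(\nu)=\langle G\rangle$. Replace $g$ by $g_0$ in (1), and include the transmitter at the origin in the product. This gives

$$P(\phi)\le\big(1+\tau g_0(Ru)\big)\Big(1-\frac\eta\rho V(\nu)\Big),$$

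where $g_0(Ru)$ does not depend on $u$. For $\nu=\Lambda$ the right side equals $p(n,d)$, provided $R>R_0$ or $n=1$. It therefore suffices to compare $V(\nu)$ with $\rho\,G[1]$.

*Removing crowded points.* Let $\nu'$ be the restriction of $\nu$ to $\{x:\nu(B(x,1))\le K\}$, and let $\rho'$ be its intensity. Then $\nu'\in\mathcal M_K$. On $B(0,2)$ we have $\gamma\ge c_2$, with $c_2>0$ depending only on $\alpha$. If $\eta_0c_2K\le1$, each removed point has $G\ge L(c_2K)\ge c_2K/2$. Since $G$ increases with the measure,

$$V(\nu)\ge V(\nu')+\tfrac12c_2K(\rho-\rho').\tag{7}$$

From here on, $\mathcal D$, $\mu$, $\Delta_t$ and $\langle\cdot\rangle$ refer to $\nu'$.

*The linear part.* By (6), $(k_0*\Lambda)(0)=\rho\bar f+\delta_0$. Lemma 3, (5) and part 4 of Lemma 2 give

$$\begin{aligned}\langle k_0*\nu'\rangle&\ge\bar f\rho'^2+\int\Delta_t\,\omega(dt)+\delta_0(\rho'+\mu)\\&\ge\rho\,(k_0*\Lambda)(0)+c\mathcal D+\delta_0\mu-C_0(\rho-\rho').\end{aligned}\tag{8}$$

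Here $C_0$ is an upper bound for $2\rho\bar f+|\delta_0|+1$, and it does not depend on $K$. We now fix $K$ with $c_2K/2\ge C_0$. By (4), $\delta_0$ is the derivative of $(k_0*\Lambda_m)(0)$ at $m=1$.

*The nonlinear part.* We have $G=k_0*\nu'+\eta F_1+\tau F_2$, where

- $F_1$ has kernel $\gamma$ and $\Theta(J)=(L(J)-J)/\eta$;
- $F_2$ has kernel $(\gamma-g_0)/\tau$ and $\Theta(J)=J$.

These form an admissible family. Apply part 2 of Lemma 2 to them, add (7) and (8), and recall that $\rho-\rho'\le\mathcal D$. We obtain

$$V(\nu)-\rho\,G[1]\ \ge\ (c-C\eta)\mathcal D+\sigma\mu,\qquad\sigma:=G'[1]=\delta_0+O(\eta).\tag{9}$$

*Choice of the spacing.* Near $R_*$, the explicit lattice sum $G[m]$ is smooth in $(m,R,\eta,\tau)$, up to and including $\eta=\tau=0$. So at fixed $n$ and $T$, the difference $\sigma-\delta(R)$ and its derivative in $R$ are $O(nT)$. Since $\delta'(R_*)<0$, $\sigma$ has a unique zero $R_{n,T}=R_*+O(nT)$ near $R_*$. This zero is continuous in $n$, and $|\sigma|\le C|R-R_{n,T}|$. Put $d_{n,T}=1/R_{n,T}$.

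It remains to bound $\sigma\mu$ in each case.

- In a), $\sigma=0$.
- In b), $|\sigma|\le Cc_0/n$. The measure $n\nu'$ is integer valued, so part 3 of Lemma 2 gives $|\sigma\mu|\le Cc_0\mathcal D$.
- In c), $R\le R_*$, so $\delta_0\ge0$. Each point counts itself in $\chi_0*\nu'$, so $\mu\ge0$. Part 3 then gives $\sigma\mu\ge-C\eta\mathcal D$.

For small $c_0$ and $\eta_0$, the right side of (9) is at least $c\mathcal D/2$ in all three cases. Equality forces $\mathcal D=0$. Then $\nu=\nu'$, and $\nu$ is a copy of $\Lambda$ by part 1 of Lemma 2. ∎

*Remarks:*

1. The spacing $d_{n,T}$ is the solution near $d_*$ of $\frac{\partial}{\partial m}p(nm,d\sqrt m)\big|_{m=1}=0$. It balances the interference from a transmitter's own cluster against the interference from the other clusters.
2. The intervals of intensities in b) have lengths bounded below, uniformly in $n$ and $T$. For small $T$ they therefore cover a fixed fraction of all intensities up to order $\eta_0/T$.
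3. Colocation is not essential. If each cluster is scattered over a disk whose radius tends to zero, the success probability tends to $p(n,d)$. So simple point processes have the same supremum.
4. Under Rayleigh fading, noise multiplies (1) by a constant. It does not change the optimal process at a given intensity.

## IV. Transmission Capacity of Optimally Placed Transmitters

Let $\lambda^*(\epsilon,T)$ be the supremum of the intensities of all stationary processes with $P(\phi)\ge1-\epsilon$. At unit rate, the largest possible transmission capacity is
$$C^*(\epsilon,T)=(1-\epsilon)\lambda^*(\epsilon,T).$$

**Theorem 3.** *There is an $\epsilon_0>0$, depending only on $\alpha$, such that the following hold for $0<\epsilon\le\epsilon_0$ and all $T>0$.*

*a) If $p(1,d_*)\le1-\epsilon$, then $\lambda^*=1/a(d)$, where $d\ge d_*$ solves $p(1,d)=1-\epsilon$.*

*b) Otherwise $T\le C\epsilon$, and*
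$$\frac{1+\epsilon/T}{\kappa}\Big(1-C\frac{T^2}{\epsilon^2}\Big)\ \le\ \lambda^*\ \le\ \frac{1+\epsilon/T}{\kappa}\,(1+C\epsilon).$$
*Moreover, $\lambda^*=n/a(d)$ exactly whenever $1-\epsilon=p(n,d)$ for a pair $(n,d)$ as in Theorem 2 b).*

*c) For fixed $\epsilon$,*
$$\lim_{T\to0}T\lambda^*(\epsilon,T)=\sup\Big\{\frac m{a(d)}:\ m>0,\ d>1,\ \ \mathbb E_u\exp\Big(-m\sum_{v\in d\Lambda}g(v-u)\Big)\ge1-\epsilon\Big\}.$$

*Proof.* Independent thinning strictly increases a positive success probability. Hence, if every process of some intensity $\lambda$ has $P\le1-\epsilon$, then $\lambda^*\le\lambda$. With Theorem 2 b), this proves the exact statement in b).

Keeping a single interferer shows that $p(1,d)\ge1-\epsilon$ implies $T\le C\epsilon d^\alpha$. In case a), $p(1,d)\to1$ as $d\to\infty$, so a solution $d\ge d_*$ exists. Theorem 2 c) applies to it, which proves a). The same implication gives $T\le C\epsilon$ in case b).

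For the upper bound in b), expand
$$p(n,d_{n,T})=(1+T)\big(1-nT(1+h_*)(1+O(nT))\big).$$
At $n=1/2$ this exceeds $p(1,d_*)$, and hence $1-\epsilon$. For $\epsilon_0$ small, it falls below $1-\epsilon$ before $nT$ reaches $\eta_0$. So it equals $1-\epsilon$ at some real $n$ with
$$nT(1+h_*)=(\epsilon+T)(1+O(\epsilon)).$$
Theorem 2 a) now gives
$$\lambda^*\le n/a(d_{n,T})=\kappa^{-1}(1+\epsilon/T)(1+O(\epsilon)).\tag{10}$$

For the lower bound, let $n'=\lfloor(1+\epsilon/T)/(1+h_*)\rfloor$. If $n'=0$, the bound is trivial for $C\ge h_*^2$. Otherwise define $d'$ by $n'(1+h(d'))=1+\epsilon/T$. Then $M(\phi_{n',d'})=\epsilon/T$, so this lattice meets the outage constraint. Also $d'=d_*+O(T/\epsilon)$. Since $d_*$ minimizes $a(1+h)$, the intensity of the lattice is
$$\frac{1+\epsilon/T}{a(d')(1+h(d'))}=\frac{1+\epsilon/T}{\kappa+O(T^2/\epsilon^2)}.$$

For c), let $T\to0$ with $nT\to m$. Then $p(n,d)$ tends to the expectation in the statement, locally uniformly in $(m,d)$. Every limit point of the pairs $(nT,d_{n,T})$ in (10) therefore satisfies the constraint, which gives the upper bound. Conversely, if $(m,d)$ satisfies the constraint and $m'<m$, then $\phi_{\lfloor m'/T\rfloor,d}$ has outage below $\epsilon$ for all small $T$. ∎

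We have the following observations.

1. The PPP has transmission capacity $C_p\approx\epsilon\,T^{-2/\alpha}/C(\alpha)$ for small $\epsilon$, where $C(\alpha)=(2\pi^2/\alpha)\csc(2\pi/\alpha)$. For $T\ll\epsilon\ll1$, therefore,
$$\frac{C^*}{C_p}\approx\frac{C(\alpha)}{\kappa}\,T^{2/\alpha-1}.$$
This is about $0.69/\sqrt T$ for $\alpha=4$. The gain from clustering is unbounded.

2. This is consistent with [1], where the cluster centers are Poisson, the scattering density is fixed, and the admissible $\epsilon$ depends on $T$. The optimal process needs tight clusters and regular centers together.

3. With spreading gain $M$, DS-CDMA achieves $C^*(\epsilon,T/M)$, and FH-CDMA with separately scheduled sub-bands achieves $MC^*(\epsilon,T)$. By c), their ratio tends to a finite positive limit as $M\to\infty$. The advantage $M^{1-2/\alpha}$ of frequency hopping thus disappears under optimal scheduling.

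## V. Conclusions

We optimized the success probability of a Rayleigh-fading ad hoc network over all stationary transmitter processes. At small outage and high thresholds, the simple triangular lattice is exactly optimal. At low thresholds, lattices with $2,3,4,\dots$ transmitters per site are exactly optimal on successive intervals of intensities. As $T\to0$ they attain the transmission capacity in the limit, with clusters of size about $\epsilon/((1+h_*)T)$. This confirms the clustering principle of [7] in a sharp form.

Two questions remain open. The first is the structure of the optimizer between the intervals, where clusters of sizes $n$ and $n+1$ may coexist. The second is how large an outage probability the lattices tolerate before they stop being optimal.

## References

[1] R. K. Ganti and M. Haenggi, "Interference and outage in clustered wireless ad hoc networks," arXiv:0706.2434; *IEEE Trans. Inf. Theory*, vol. 55, 2009.

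[2] F. Baccelli, B. Błaszczyszyn and P. Mühlethaler, "An Aloha protocol for multihop mobile wireless networks," *IEEE Trans. Inf. Theory*, vol. 52, 2006.

[3] S. Weber, X. Yang, J. G. Andrews and G. de Veciana, "Transmission capacity of wireless ad hoc networks with outage constraints," *IEEE Trans. Inf. Theory*, vol. 51, 2005.

[4] R. Giacomelli, R. K. Ganti and M. Haenggi, "Outage probability of general ad hoc networks in the high-reliability regime," arXiv:1003.0248.

[5] R. K. Ganti, J. G. Andrews and M. Haenggi, "High-SIR transmission capacity of wireless networks with general fading and node distribution," *IEEE Trans. Inf. Theory*, vol. 57, 2011.

[6] S. Malik and P. Jacquet, "On the optimal transmission scheme to maximize local capacity in wireless networks," arXiv:1111.2251.

[7] X. Yang and G. de Veciana, "Inducing spatial clustering in MAC contention for spread spectrum ad hoc networks," *Proc. ACM MobiHoc*, pp. 121–132, 2005.

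[8] H. Cohn and A. Kumar, "Universally optimal distribution of points on spheres," *J. Amer. Math. Soc.*, vol. 20, 2007.

[9] OpenAI, "Universal optimality of the triangular lattice," preprint, github.com/openai/math, September 2026.

[10] M. Faulhuber and P. Petersen, "Uniqueness of the hexagonal lattice's universal optimality," arXiv:2611.06278.

[11] "The Abrikosov ratio in the lowest Landau level: sharp values, rigidity, and stability," arXiv:2612.12459.

[12] F. Theil, "A proof of crystallization in two dimensions," *Commun. Math. Phys.*, vol. 262, 2006.

[13] C. N. Likos, A. Lang, M. Watzlawek and H. Löwen, "Criterion for determining clustering versus reentrant melting behavior for bounded interaction potentials," *Phys. Rev. E*, vol. 63, 2001.

[14] A. Sütő, "Superimposed particles in 1D ground states," arXiv:1009.0431.

[15] M. Haenggi, "The mean interference-to-signal ratio and its key role in cellular and amorphous networks," arXiv:1406.2794.

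[16] D. J. Daley and D. Vere-Jones, *An Introduction to the Theory of Point Processes*, 2nd ed., Springer.

## Appendix

### A. Proof of Lemma 2

Constants may depend on $K$, on $\chi_0$ and on the admissible family. Let $t_1=4,t_2,\dots$ enumerate the rationals in $[4,5]$. Fix a real radial Schwartz function $\psi$ with $\hat\psi=1$ for $\|\xi\|\le1$ and $\hat\psi=0$ for $\|\xi\|\ge1.1$. Since $1.1<2/\sqrt3$, Lemma 1 gives $|\hat\psi|\le C\hat f_4$.

Write $\nu-\rho$ for $\nu$ minus $\rho$ times Lebesgue measure. Put $Z_0=\psi*(\nu-\rho)$, and define the measure

$$\Gamma_N(dx)=Z_0(x)^2dx+\sum_{j\le N}\Big[\big((q_{t_j}-f_{t_j})*\nu\big)(x)\,\nu(dx)+\big(f_{t_j}*(\nu-\rho)\big)(x)^2dx\Big].$$

For $t\ge4$, $\hat f_t$ is positive near $0$. So $f_t(0)-f_t(x)\ge c\min\{\|x\|^2,1\}$. With Lemma 1, this gives $q_t>f_t$ for $0<\|x\|<1$. Lemma 1 also shows that the second radial derivative of $e_4-f_4$ is positive at $\|x\|=1$. Hence there is an $r_1\in(0,1/100)$ with

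$$(q_4-f_4)(x)\ge c\,\|x\|^2(\|x\|-1)^2\qquad\text{for }\|x\|\le1+3r_1.\tag{11}$$

**Step 1: Rigidity.** Call $\nu$ *$\theta$-regular at $z$* if there is a congruent copy $\Lambda'$ of $\Lambda$ such that

- $|\nu(B(v,\theta))-1|\le\theta$ for all $v\in\Lambda'\cap B(z,20)$;
- the mass of $B(z,20)\setminus\bigcup_{v\in\Lambda'}B(v,\theta)$ is at most $\theta$.

We claim that for each small $\theta>0$ there is an $N$ such that $\Gamma_N(B(z,N))\le1/N$ implies $\theta$-regularity at $z$.

If not, take counterexamples at $z=0$ with $N\to\infty$. By the local mass bound they have a vague limit point $\nu$. For each rational $t\in[4,5]$, this limit satisfies $f_t*\nu\equiv\rho\hat f_t(0)$, and $q_t-f_t$ vanishes on all differences of points of its support. So $\nu\ne0$, and $\nu$ consists of atoms at mutual distances at least $1$.

Evaluate $f_t*\nu$ at an atom $x$, and write $m_y$ for the mass at $y$. By (4),

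$$\sum_{y\ne x}m_ye^{-t\|x-y\|^2}=\sum_{v\in\Lambda\setminus0}\big[(1-m_x)t\|v\|^2+m_x\big]e^{-t\|v\|^2}.$$

Both sides are analytic, so this holds for all $t>0$. As $t\to\infty$, the left side is $O(e^{-t})$. The right side is $6[(1-m_x)t+m_x]e^{-t}+o(e^{-t})$. Hence $m_x=1$ for every atom. The same limit then shows that each atom has six atoms at distance exactly $1$, and these form a regular hexagon. So $\nu$ is a copy of $\Lambda$, and the counterexamples are eventually $\theta$-regular. This contradiction proves the claim.

**Step 2: Sites.** Let $W(y)=(1-\|y\|^2/r_1^2)_+^3$. A *site* is a local maximum of $W*\nu$ with value at least $1/2$. Two distinct sites $p,p'$ at distance less than $1.2$ are *neighbors*, and their *strain* is $e_{pp'}=\|p-p'\|-1$. Put

$$m_p=\nu(B(p,r_1)),\qquad s_p=\int_{B(p,0.7)}\|y-p\|^2\nu(dy).$$

Suppose $\nu$ is $\theta$-regular at $z$. As $\theta\to0$, $W*\nu$ approaches $W*\Lambda'$ in $C^2(B(z,19))$. The only critical points of $W*\Lambda'$ with positive value are nondegenerate maxima at the points of $\Lambda'$. So for small $\theta$, the sites near $z$ correspond one-to-one to the points of $\Lambda'$ and lie within $r_1/10$ of them. Also $m_p\to1$ and $s_p\to0$ as $\theta\to0$.

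The equation $\nabla(W*\nu)(p)=0$ gives

$$\Big\|\int_{B(p,r_1)}(y-p)\,\nu(dy)\Big\|\le\frac2{r_1}s_p.\tag{12}$$

The first moment over $B(p,0.7)$ is then also $O(s_p)$. Hence
$$\int_{B(p,0.7)}\int_{B(p,r_1)}\|y-y'\|^2\,\nu(dy')\,\nu(dy)\ge m_ps_p-Cs_p^2 .$$
We fix $\theta$ so small that the right side is at least $s_p/2$. We then fix $N$ as in Step 1, and set

$$\Gamma=\Gamma_N,\qquad\mathcal D=\rho-\rho_\nu+\sum_{j\le N}\Delta_{t_j}(\nu).$$

By (5), $\Gamma$ has intensity $O(\mathcal D)$. For neighboring sites in $B(z,10)$,

$$s_p\le C\,\Gamma(B(p,1)),\qquad e_{pp'}^2\le C\,\Gamma(B(p,3)).\tag{13}$$

The first bound follows from (11). For the second, square the inequality
$$|e_{pp'}|\le\big|\|y-y'\|-1\big|+\|y-p\|+\|y'-p'\|,$$
integrate over $B(p,r_1)\times B(p',r_1)$, and use (11) again.

Every point of $B(z,10)$ lies within $0.6$ of a site. So the mass outside the balls $B(p,r_1)$ is also controlled by the numbers $s_p$. By (12) and Taylor's formula, when we integrate a $C^2$ function we may replace $\nu$ near $p$ by a mass $m_p$ at $p$. The error is at most $Cs_p$ times the $C^2$ norm of the function on $B(p,1)$.

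If $\mathcal D=0$, then $\Gamma=0$ almost surely. The argument of Step 1 applies to $\nu$ itself through the finitely many terms of $\Gamma$ only up to $\theta$-regularity. Exactness follows from Steps 3 and 4 below, which give zero displacements and unit masses when $\Gamma=0$. This will prove part 1.

**Step 3: Charts.** Define
$$D(z)=\int(1+\|x-z\|)^{-3}\,\Gamma(dx).$$
This function is bounded, and its values at nearby points are comparable. Both $\mathbb ED(0)$ and $\langle D\rangle$ are $O(\mathcal D)$.

Let $\ell_0=N+20$, and let $c_1\le1/N$ be a small constant. Let $\ell(z)$ be the supremum of the integers $\ell\ge\ell_0$ with $\Gamma(B(z,10\ell))\le c_1\ell^{-6}$, and put $\ell(z)=0$ if there are none. The value $\infty$ occurs only when $\Gamma=0$. By maximality,

$$(1+\ell(z))^{-9}\le CD(z).\tag{14}$$

Call a site $p$ *good* if $\ell(p)\ge\ell_0$. Fix a good site and write $\ell=\ell(p)$ and $D=D(p)$. Then $\nu$ is $\theta$-regular throughout $B(p,9\ell)$. The triples of mutual neighbors triangulate $B(p,8\ell)$, with six triangles at each site. By (13), all strains there are $O(\sqrt{c_1}\,\ell^{-3})$.

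A *flag* at $p$ is an ordered triple $(p,p',p'')$ of mutual neighbors. There are twelve. Fix a triangle $(0,v_1,v_2)$ of $\Lambda$. Given a flag, let $A$ be the isometry that takes $0$ to $p$, takes $v_1$ onto the ray $pp'$, and takes $v_2$ to the side of $p''$.

Each triangle of sites determines in this way a copy of $\Lambda$. Near two adjacent triangles, their copies differ by a constant times the strains. A segment of length $s$ meets $O(1+s)$ triangles. So a site at distance $s\le3\ell$ from $p$ lies within $C(1+s)^2\bar e$ of $A\Lambda$, where $\bar e$ is the largest strain in $B(p,s+3)$.

For small $c_1$ this distance is less than $1/10$. Sites are separated and each has six neighbors, so we obtain a *chart* $v\mapsto p_v$ on $\Lambda\cap B(0,2\ell)$. It is injective, preserves adjacency, and covers all sites in $B(p,\ell)$. It is determined by the flag and these properties.

Write $O_v(X)$ for a quantity bounded by $C(1+\|v\|)^CX$. The displacements $\delta_v=A^{-1}p_v-v$ are $O_v(\sqrt D)$, by (13). The strain of the image of a lattice bond $b=\{w,w'\}$ is
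$$e_b=(w-w')\cdot(\delta_w-\delta_{w'})+O(\|\delta_w-\delta_{w'}\|^2).$$
We have $\delta_0=0$ and $\delta_{v_1}\parallel v_1$. Under this normalization, the linear parts of the strains determine $\delta_v$, one triangle at a time along a strip from $0$ to $v$. Thus for $\|v\|\le\ell$,

$$\delta_v=\sum_b\beta_{v,b}\,e_b+O_v(D).\tag{15}$$

The vectors $\beta_{v,b}$ depend only on $\Lambda$, are $O_v(1)$, and vanish unless $b\subset B(0,\|v\|+3)$. The dilation $\delta_v=v$ has all linear strains equal to $1$, so $\sum_b\beta_{v,b}=v$.

**Step 4: Test functions.** Put $\mu_v=m_{p_v}-1$. Let $\chi$ be a Schwartz function. By Step 2, with (14) for the tail,

$$\int\chi(A^{-1}y)\,\nu(dy)=\sum_{\|v\|\le\ell}(1+\mu_v)\,\chi(v+\delta_v)+O(D).\tag{16}$$

The constant is controlled by a fixed Schwartz seminorm of $\chi$. For translates of $\chi$ it therefore grows polynomially.

To bound the masses, let $\rho\hat\chi$ be the indicator of the Voronoi cell of $\Lambda^*$, convolved with a smooth probability density supported in $B(0,1/4)$. The cell has area $\rho$ and circumradius $2/3$. So $\chi(0)=1$, $\chi=0$ on $\Lambda\setminus0$, $\rho\int\chi=1$, and $\chi*\psi=\chi$.

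Apply (16) to $\chi(\cdot-v)$. By Cauchy–Schwarz, the left side is
$$1+\int\chi(A^{-1}y-v)Z_0(y)\,dy=1+O_v(\sqrt D).$$
The right side is $1+\mu_v+O_v(\sqrt D)$. Hence
$$\mu_v=O_v(\sqrt D).\tag{17}$$

When $\Gamma=0$, all $\delta_v$, $\mu_v$ and $s_p$ vanish, which proves part 1. In general, for any Schwartz function $\chi$, (16) becomes

$$\int\chi(A^{-1}y)\,\nu(dy)=\sum_{v\in\Lambda}\chi(v)+\sum_{\|v\|\le\ell}\big(\mu_v\chi(v)+\delta_v\cdot\nabla\chi(v)\big)+O(D),\tag{18}$$

and the middle sum is $O(\sqrt D)$.

**Step 5: Part 2 for Schwartz kernels.** Let $\gamma$ range over a bounded set of radial Schwartz functions. Apply (18) to $\gamma(\cdot-Ru)$, expand $\Theta$ to first order, and insert (15). Since $F$ is invariant under isometries, each flag at a good site $p$ gives

$$F(p)=F[1]+\sum_{\|v\|\le\ell}x_v\mu_v+\sum_{b\subset B(0,\ell)}y_b\,e_b+O(D).\tag{19}$$

The coefficients $x_v,y_b$ depend only on $F$ and decay faster than any power. The sum $X=\sum x_v$ is the derivative of the lattice value of $F$ with respect to the mass per site. The sum $Y=\sum y_b$ is its derivative with respect to the spacing. Hence $F'[1]=X+Y/2$.

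Write $\langle\!\langle\cdot\rangle\!\rangle$ for the expected sum over the good sites in $[0,1]^2$, averaged over their twelve flags. Good sites are separated, so $\langle\!\langle D\rangle\!\rangle=O(\mathcal D)$.

A point $y$ with $\ell(y)\ge2\ell_0$ lies within $0.6$ of a good site. The remaining points carry $\nu$-intensity $O(\mathcal D)$, by (14). The function $F$ has bounded derivatives, and both $m_p-1$ and $F(p)-F[1]$ are $O(\sqrt D)$. So Step 2 gives

$$\langle F\rangle-\rho_\nu F[1]=\langle\!\langle F(p)-F[1]\rangle\!\rangle+O(\mathcal D).\tag{20}$$

Put $\bar\mu=\langle\!\langle\mu_0\rangle\!\rangle$ and $\bar e_0=\langle\!\langle e_{\{0,v_1\}}\rangle\!\rangle$. Given a bond $b$, choose a symmetry of $\Lambda$ that takes $\{0,v_1\}$ to $b$. Let $\ell_b=10(\ell_0+\max_{w\in b}\|w\|)$.

Composing charts with this symmetry maps the flags with $\ell\ge\ell_b$ injectively to flags at good sites. The map commutes with translations. Its image contains all flags with $\ell\ge2\ell_b$, as one sees by using the inverse symmetry. By (14), the flags with $\ell<2\ell_b$ have intensity $O(\ell_b^9\mathcal D)$. The mass-transport principle therefore gives
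$$\langle\!\langle e_b\,\mathbf 1\{b\subset B(0,\ell)\}\rangle\!\rangle=\bar e_0+O(\ell_b^9\mathcal D).$$
The same argument applies to $\mu_v$ and $\bar\mu$. Summing in (19) and (20),

$$\langle F\rangle=\rho_\nu F[1]+X\bar\mu+Y\bar e_0+O(\mathcal D).\tag{21}$$

We apply (21) to two particular functionals.

- For $F=\psi*\nu$, Poisson summation gives $F[1]=X=\rho$ and $Y=-2\rho$. Also $\langle F\rangle=\rho_\nu^2+\int\hat\psi\,dS=\rho_\nu\rho+O(\mathcal D)$. Hence $\bar e_0=\bar\mu/2+O(\mathcal D)$.
- For $F=\chi_0*\nu$, we have $F[1]=X=1$ and $Y=0$. Hence $\mu(\nu)=\bar\mu+O(\mathcal D)$.

Substituting these in (21) proves part 2 for Schwartz kernels.

If $n\nu$ is integer valued and $n$ is an integer, then $\mu_0\in n^{-1}\mathbb Z$, so $|\mu_0|\le n\mu_0^2$. With (17), this proves part 3 for integer $n$. This is the meaning of part 3, and the only case in which it is used.

**Step 6: Part 2 for general kernels.** Write $\gamma=\gamma_1+\gamma_2$, where $\hat\gamma_2(\xi)=\hat\gamma(\xi)\hat\psi(2\xi)$. The derivative bounds on $\gamma$ make $\hat\gamma$ smooth away from $0$, with rapidly decaying derivatives. So $\gamma_1$ lies in a bounded set of Schwartz functions, and $\gamma_2$ is bounded in $L^1$. We have
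$$\gamma*\nu=J+Z,\qquad J=\gamma_1*\nu+\rho\int\gamma,\qquad Z=\gamma_2*(\nu-\rho).$$

The field $Z$ is bounded and satisfies $Z=\gamma_2*Z_0=\psi*Z$. Hence $\mathbb EZ(0)$ and $\mathbb EZ(0)^2$ are $O(\mathcal D)$. Since $Z^2\le C|\psi|*Z^2$, also $\langle\mathbb E_uZ(x+Ru)^2\rangle=O(\mathcal D)$.

For $\nu=\Lambda_m$ with $m$ near $1$, $Z$ vanishes. So Step 5, applied to $\mathbb E_u\Theta(J(x+Ru))$, produces the stated main terms. It remains to bound the term that is linear in $Z$. By stationarity and $Z=\psi*Z$, this term equals $\mathbb E[Z(0)H(0)]$, where

$$H(w)=\int\mathbb E_u\big[\psi(x+Ru-w)\,\Theta'(J(x+Ru))\big]\,\nu(dx).$$

For a copy of $\Lambda$, $H$ is periodic and has its spectrum in $\|\xi\|\le1.1$. It is therefore a constant $H_0$, the same for all copies.

In general, $|H(w)-H_0|\le C\sqrt{D(w)}$. If $\ell(w)<2\ell_0$, this follows from (14). Otherwise, take a chart at a good site near $w$. Applying (18) to the translates of $\gamma_1$ shows that $J(y)$ differs from its value for $A\Lambda$ by $O_{y-w}(\sqrt{D(w)})$. After making this replacement, apply (18) to the remaining integrand, which is a Schwartz function of $x$.

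By Cauchy–Schwarz,
$$|\mathbb E[Z(0)H(0)]|\le|H_0|\,|\mathbb EZ(0)|+C\big(\mathbb EZ(0)^2\,\mathbb ED(0)\big)^{1/2}=O(\mathcal D).$$
This proves part 2.

**Step 7: Part 4.** For $t\in[4,5]$, (4) gives $18e^{-t}\le c_t\le0.34$. Hence $q_t=c_t$ for $\|x\|\le0.4$, and $q_t=e_t$ for $\|x\|\ge0.7$.

For distinct $s,t\in[4,5]$, the quotient $(q_t-q_s)/(t-s)$ is thus the sum of two terms. One lies in a bounded set of radial Schwartz functions. The other is uniformly bounded and supported in $0.4\le\|x\|\le0.7$, so by (11) it contributes $O(\mathcal D)$.

By (4), $(q_t*\Lambda_m)(0)$ has value $\rho\hat f_t(0)$ and derivative $0$ at $m=1$. Part 2, applied to the Schwartz term, then yields
$$|\Delta_t-\Delta_s|\le C|t-s|\,\mathcal D.$$

On $[4,5]$, the measure $\omega$ has density at least some $c_\omega>0$ that does not depend on $R$. Choose disjoint intervals in $[4,5]$ of a common length $\xi$, the $j$th containing $t_j$. Since $\Delta_t\ge0$ for all $t$,

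$$\int\Delta_t\,\omega(dt)\ge c_\omega\xi\Big(\sum_{j\le N}\Delta_{t_j}-CN\xi\mathcal D\Big)=c_\omega\xi\Big((1-CN\xi)\mathcal D-(\rho-\rho_\nu)\Big).$$

Taking $\xi$ so small that $CN\xi\le1/2$ and $c_\omega\xi\le1$ proves part 4. ∎

### B. Proof of Lemma 3

Let $R_2=(1+R_*)/2$, and let $Q$ be the value of $q(0)$ at $R=R_2$. Then $q\le Q$ for all $R\le R_2$. Choose $R_0<\min\{R_*/2,1/6\}$ with $(6R_0)^{-\alpha}\ge Q+1$. Let $\chi_0=1$ for $r\le R_0/4$ and $\chi_0=0$ for $r\ge R_0/2$, where $r=\|x\|$.

*The case $R\le R_0$.* Take $g_0$ constant for $\|z\|\le3R_0$ and equal to $g$ for $\|z\|\ge4R_0$.

- For $r\le2R_0$, we have $k_0=k_0(0)=q(0)+\delta_0$, and $\delta_0\ge1$.
- For $2R_0\le r\le5R_0$, we have $k_0\ge(6R_0)^{-\alpha}\ge q$.
- For $r\ge5R_0$, we have $k_0=k\ge q$.

*The case $R_0<R\le R_2$.* Take $g_0=g$ for $\|z\|\ge r_0$, where $r_0<\min\{R_0/4,(1-R_2)/2\}$ is small.

- For $r\ge R+r_0$, we have $k_0=k\ge q$.
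- For $|r-R|\le r_0$, a fraction at least $r_0/\pi$ of the receiver directions has $\|x-Ru\|\le2r_0$. So $k_0\ge(r_0/\pi)(2r_0)^{-\alpha}\ge Q$ once $r_0$ is small enough.
- For $r\le R-r_0$, (2) gives $k_0=k\ge k(0)(1+r^2)$.

In the first two ranges $\chi_0=0$, so the claim holds there. In the third, $k_0\ge q(0)+\delta_0$. This proves the claim if $\delta_0\ge0$ or $r\le R_0/4$.

In the remaining case $\delta_0<0$ and $r\ge R_0/4$, and it suffices that $k(0)(1+R_0^2/16)\ge q(0)$. Since $k(0)=q(0)$ at $R_*$, this holds for all $R\le R_1$ if $R_1\in(R_*,R_2)$ is close enough to $R_*$. ∎
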